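\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathrm{P}(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cp}{\mathrm{C}_{\mathrm{p}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\les}{\le^*}
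\newcommand{\comp}{^{\mathrm{c}}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}

\title{Finite powers of Scheepers sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E35, 54D65.}
\keywords{Menger property, Scheepers property, products, Laver model, Q-point, selective separability.}

\begin{document}

\begin{abstract}
We prove that, in the Laver model, every Scheepers set of reals is Menger in all finite powers and is $U$-Menger for some ultrafilter $U$.
This follows from a criterion that decides, in this model, whether a finite product is Menger, using only covers of its factors.
If $\fb=\fd$ and there is a Q-point, a single Scheepers set fails both conclusions.
Thus, two questions of Szewczak, Tsaban and Zdomskyy are undecidable even assuming $\fb=\fc=\aleph_2$.
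We also solve problems on products of Fr\'echet--Urysohn spaces and on squares of Menger groups.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that open covers $\cU_1,\cU_2,\dotsc$ of a topological space $X$ are given, and that finite sets $\cF_n\sub\cU_n$ are to be selected.
The space is \emph{Menger} if this can always be done so that the sets $\bigcup\cF_n$ cover $X$.
It is \emph{Scheepers} if we can arrange that every finite subset of $X$ lies in one of these sets, and \emph{Hurewicz} if we can arrange that every point lies in all but finitely many of them.
For a nonprincipal ultrafilter $U$ on $\N$, the space is \emph{$U$-Menger}~\cite{ST} if we can arrange that $\sset{n}{x\in\bigcup\cF_n}\in U$ for all points $x$.
Hurewicz spaces are $U$-Menger, $U$-Menger spaces are Scheepers, and the following implications hold~\cite{coc2}.
\[
\text{Menger in all finite powers}\longrightarrow\text{Scheepers}\longrightarrow\text{Menger}
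\]

For \emph{sets of reals}, that is, spaces that embed in the real line, the reversibility of these implications depends on set theory.
In the Miller model, products of Menger sets of reals are Menger~\cite{ZMiller}, and the three properties coincide.
Szewczak, Tsaban and Zdomskyy proved that the second implication is strict whenever $\fd\le\fr$~\cite[Theorem~2.1]{STZ}; see~\cite{Blass} for the cardinal characteristics of the continuum.
The first implication was known to be strict under much stronger assumptions, such as $\cov(\mathcal N)=\fb=\cof(\mathcal N)$~\cite[Theorem~43]{cbc}.
They asked whether $\fd\le\fr$ provides a Scheepers set with a non-Menger square, and whether it provides a Scheepers set that is not $U$-Menger for any ultrafilter $U$~\cite[Problem~4.1]{STZ}.

We answer both questions in the negative.
In the Laver model, where $\fb=\fd=\fr=\fc$, \emph{a set of reals is Scheepers if and only if all its finite powers are Menger, if and only if it is $U$-Menger for some ultrafilter $U$} (Theorem~\ref{thm:powers}).
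In particular, the first implication can be an equivalence while the second is not.

This is a consequence of a general description of Menger products in that model.
The earlier preservation theorems for the Laver model require a Hurewicz factor~\cite{RZHur,Zsurvey,RZinter}, and some restriction is unavoidable, since the Menger property is not productive there.
We give a necessary and sufficient condition for an arbitrary finite Lindel\"of product to be Menger, which mentions only covers of the factors.
We also prove that the $U$-Menger property is productive there, for every ultrafilter $U$ (Theorem~\ref{thm:criterion}).
Both results rest on a combinatorial covering theorem for the Cantor space (Theorem~\ref{thm:cover}).

The Laver model has no Q-points~\cite{MillerQ}, and this is essential.
If $\fb=\fd$ and there is a Q-point, then both questions have positive answers, witnessed by the same set (Theorem~\ref{thm:Q}).

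In the last two sections we draw consequences for function spaces, and solve two further problems.
In the Laver model, finite products of countable Hausdorff Fr\'echet--Urysohn spaces are M-separable (Theorem~\ref{thm:FU}), which answers a question of Repov\v{s} and Zdomskyy~\cite[Question~1.2(2)]{RZH}.
If $\fd\le\fr$ and $\fd$ is regular, then there is a metrizable Menger group with a non-Menger square (Theorem~\ref{thm:group}), which answers \cite[Problem~4.6]{STZ}.

\section{The main results}

\subsection{Covering the Cantor space in the Laver model}

We write $\N=\{1,2,\dotsc\}$, and intervals are intervals in $\N$.
The power set $\PN$ carries the topology of the Cantor space.
It is the union of the family $\Fin$ of finite sets and the family $\roth$ of infinite sets.
The $n$-th element of a set $a\in\roth$ is denoted $a(n)$, so that $\roth$ is also the set of increasing functions from $\N$ to $\N$.
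\emph{Almost all} means all but finitely many, and $a\les b$ means that $a(n)\le b(n)$ for almost all $n$.
Fewer than $\fb$ functions always have a common $\les$-bound, and $\fd$ is the least size of a \emph{dominating}, that is, $\les$-cofinal, subset of $\roth$.
Unless stated otherwise, ultrafilters are nonprincipal ultrafilters on $\N$.

For sets $d,J\in\roth$, let
\[
d[J]:=\bigcup_{j\in J}[d(j),d(j+1)).
\]
A family $\cG\sub\roth$ is \emph{groupwise dense} if it contains every infinite set almost contained in one of its members and, for each $d\in\roth$, there is $J\in\roth$ with $d[J]\in\cG$.
For example, the family $\roth\sm U$ is groupwise dense for every ultrafilter $U$: take for $J$ either the even or the odd numbers.

Fix a natural number $k$, and let $C:=\PN^k$.
For points $x,y\in C$, we write $x\equiv_m y$ if $x$ and $y$ agree on $[1,m]$ in every coordinate.
For a sequence $q=(q_1,q_2,\dotsc)\in C^\N$ and sets $h,B\in\roth$, let
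\[
K(q,h,B):=\sset{x\in C}{\text{for almost all }n\notin B\text{, there is }l\le n\text{ with }x\equiv_{h(n)}q_l}.
\]
Thus, $h$ is the accuracy with which $x$ is approximated by the sequence $q$, and $B$ is the set of moments when the approximation may fail.

\begin{thm}\label{thm:cover}
The following holds in the Laver model.
Assume that a function $h_q\in\roth$ and a groupwise dense family $\cG_q$ are assigned to every sequence $q\in C^\N$.
Then there is a set $\cP$ of at most $\aleph_1$ pairs $(q,B)$, with $B\in\cG_q$, such that
\[
C=\bigcup_{(q,B)\in\cP}K(q,h_q,B).
\]
\end{thm}

We recall the facts about the model that the proof uses.
A \emph{Laver tree} is a tree of finite sequences of natural numbers, with a stem, in which every node extending the stem has infinitely many immediate successors.
Let $\mathbb P$ be the countable support iteration of Laver forcing of length $\omega_2$, over a model of the Continuum Hypothesis.
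Let $V_\alpha$ be the model obtained after $\alpha$ steps.
The \emph{Laver model} is $V_{\omega_2}$.
For a condition $p\in\mathbb P$ and a node $t\in p(0)$, let $p_t$ be the condition obtained from $p$ by keeping, in its first coordinate $p(0)$, only the nodes comparable with $t$.

\begin{lem}\label{lem:facts}
\mbox{}
\begin{enumerate}
\item In $V_{\omega_2}$ we have $\fb=\fc=\aleph_2$.
For $\alpha<\omega_2$, the model $V_\alpha$ satisfies the Continuum Hypothesis, and $V_{\omega_2}$ is a generic extension of $V_\alpha$ by the forcing $\mathbb P$ as defined in $V_\alpha$ \textup{(\cite{Laver}, in particular Lemma~11)}.
\item For every function $\Phi\in V_{\omega_2}$ from reals to reals, there is $\alpha<\omega_2$ such that the restriction of $\Phi$ to the reals of $V_\alpha$ belongs to $V_\alpha$ \textup{(the standard closing-off argument of \cite[Lemma~5.10]{BS})}.
\item Let $\dot x$ be a $\mathbb P$-name for a point of $C$.
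Below every condition there is a condition $p$ with the following property.
For every node $s\in p(0)$ extending the stem, there is a finite set $E_s\sub C$ such that, for each $m$ and almost all immediate successors $t$ of $s$ in $p(0)$,
\[
p_t\Vdash(\exists e\in E_s)\ \dot x\equiv_m e
\]
\textup{(\cite[Lemma~14]{Laver}, in the form used in \cite[Section~2]{RZH})}.\qed
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For $q\in C^\N$ and $d\in\roth$, choose a set $J(q,d)\in\roth$ such that $d[J(q,d)]\in\cG_q$.
By Lemma~\ref{lem:facts}(2), there is $\alpha<\omega_2$ such that the restriction to $V_\alpha$ of the function
\[
(q,d)\mapsto(h_q,J(q,d))
\]
belongs to $V_\alpha$.
Let $\cP$ consist of the pairs $(q,d[J(q,d)])$ with $q,d\in V_\alpha$.
Then $|\cP|\le\aleph_1$.
By Lemma~\ref{lem:facts}(1), we may work in $V_\alpha$ and force with $\mathbb P$.
Given a name $\dot x$ for a point of $C$ and a condition, it suffices to find a pair $(q,B)\in\cP$ and a stronger condition forcing that $\dot x\in K(q,h_q,B)$.

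Take $p$ below the given condition, and sets $E_s$, as in Lemma~\ref{lem:facts}(3).
Let $s_0$ be the stem of $p(0)$.
Let $q$ be an enumeration of the countable set $\bigcup_sE_s$, with repetitions allowed, and put $h:=h_q$.
For each node $s$ extending $s_0$, fix a number $N(s)$ with $E_s\sub\{q_1,\dotsc,q_{N(s)}\}$.

We define finite sets of nodes $\Sigma_1\sub\Sigma_2\sub\dotsb$ and a function $d\in\roth$ such that
\begin{equation}\label{eq:N}
N(s)\le d(j)\quad\text{for all }s\in\Sigma_j.
\end{equation}
Let $\Sigma_1:=\{s_0\}$ and $d(1):=N(s_0)$.
Assume that $\Sigma_j$ and $d(j)$ are defined.
For each node $s\in\Sigma_j$, pick an immediate successor $t(s,j)\in p(0)\sm\Sigma_j$ of $s$ such that
\begin{equation}\label{eq:t}
p_{t(s,j)}\Vdash(\exists e\in E_s)\ \dot x\equiv_{h(d(j))}e.
\end{equation}
Let $\Sigma_{j+1}:=\Sigma_j\cup\sset{t(s,j)}{s\in\Sigma_j}$, and choose $d(j+1)>d(j)$ large enough for~\eqref{eq:N}.
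The nodes $t(s,j)$ are distinct for distinct pairs $(s,j)$.

Put $J:=J(q,d)$ and $B:=d[J]$, so that $(q,B)\in\cP$.
Let $T$ consist of the initial segments of $s_0$ and of all nodes $s_m$ of the form
\[
s_1=t(s_0,j_1),\quad s_2=t(s_1,j_2),\quad\dotsc,\quad s_m=t(s_{m-1},j_m),
\]
where $j_1<\dotsb<j_m$ are elements of $J$.
Since $J$ is infinite, $T$ is a Laver subtree of $p(0)$.
Let $p'\le p$ be the result of replacing $p(0)$ by $T$.

Consider a generic filter containing $p'$, and let $x$ be the value of $\dot x$.
The first Laver real passes through nodes $s_0,s_1,\dotsc$ as above, for an infinite sequence $j_1<j_2<\dotsb$ in $J$.
All conditions $p_{s_m}$ belong to the filter.
Fix a number $n\ge d(j_1)$ with $n\notin B$, and take $m$ with $d(j_m)\le n<d(j_{m+1})$.
As $j_m\in J$ and $n\notin B$, we have $d(j_m+1)\le n$.
Since $s_m\in\Sigma_{j_m+1}$, it follows from~\eqref{eq:N} that $E_{s_m}\sub\{q_1,\dotsc,q_n\}$.
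By~\eqref{eq:t}, applied to the node $s_{m+1}=t(s_m,j_{m+1})$, the point $x$ agrees with a member of $E_{s_m}$ up to $h(d(j_{m+1}))$, and hence up to $h(n)$.
Thus, $x\in K(q,h,B)$.
\end{proof}

\begin{rem}
Laver's analysis of names was applied to covering properties by Miller and Tsaban~\cite{MT}.
Covering a space by $\aleph_1$ sets attached to its countable subsets is the method of Repov\v{s} and Zdomskyy~\cite{RZHur,RZH,ZMiller,Zsurvey}.
Thinning a tree to fit a groupwise dense family is the idea behind the computation of the groupwise density number in the Miller and Laver models~\cite[Section~11]{Blass}.
The point of Theorem~\ref{thm:cover} is that it applies to all reals, and that it controls the set of exceptional moments by a family chosen \emph{after} the sequence $q$.
\end{rem}

\subsection{A criterion for Menger products}

In the definitions of the Menger and Scheepers properties, we may ask for infinitely many suitable numbers $n$ instead of one.
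To see this, split $\N$ into infinitely many infinite sets, and apply the property along each of them.

Let $R_1,R_2,\dotsc$ be subsets of a space $X$.
Call a set $B\in\roth$ \emph{negligible} for this sequence if every point of $X$ belongs to $R_n$ for infinitely many $n\notin B$.
The sequence is a \emph{robust cover} of $X$ if the family of negligible sets is groupwise dense.

Given spaces $X_1,\dotsc,X_k$, a \emph{system} is a family $\sigma=(\cV^i_n)_{i\le k,\,n\in\N}$, where each $\cV^i_n$ is an open cover of $X_i$.
A \emph{sequence of rectangles} for $\sigma$ is a sequence of the form
\[
R_n=\bigl(\textstyle\bigcup\cF^1_n\bigr)\times\dotsb\times\bigl(\textstyle\bigcup\cF^k_n\bigr),\qquad n\in\N,
\]
where each $\cF^i_n$ is a finite subset of $\cV^i_n$.

\begin{defn}
Spaces $X_1,\dotsc,X_k$ are \emph{jointly Menger} if every system has a sequence of rectangles that is a robust cover of $X_1\times\dotsb\times X_k$.
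\end{defn}

\begin{thm}\label{thm:criterion}
In the Laver model, let $X_1,\dotsc,X_k$ be spaces whose product $X$ is Lindel\"of.
\begin{enumerate}
\item The space $X$ is Menger if and only if the spaces $X_1,\dotsc,X_k$ are jointly Menger.
\item For every ultrafilter $U$, if the spaces $X_1,\dotsc,X_k$ are $U$-Menger, then so is $X$.
\end{enumerate}
\end{thm}

The next lemma reduces arbitrary covers of a product to rectangles.

\begin{lem}\label{lem:rect}
In the Laver model, let $\cU_1,\cU_2,\dotsc$ be open covers of a Lindel\"of product $X=X_1\times\dotsb\times X_k$.
Assume that a sequence of rectangles $R^\sigma_1,R^\sigma_2,\dotsc$ and a groupwise dense family $\cG_\sigma$ are assigned to every system $\sigma$.
Then there are finite sets $\cF_n\sub\cU_n$ with the following property.
For each point $x\in X$, there are a system $\sigma$ and a set $B\in\cG_\sigma$ such that
\[
x\in R^\sigma_n\ \Longrightarrow\ x\in\bigcup\cF_n
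\]
for almost all $n\notin B$.
\end{lem}

\begin{proof}
Since $X$ is Lindel\"of, there are open boxes $O_j=O^1_j\times\dotsb\times O^k_j$, for $j\in\N$, and sets $J_n\sub\N$ such that each family $\sset{O_j}{j\in J_n}$ covers $X$ and refines $\cU_n$.
For $y\in X_i$, let $a_i(y):=\sset{j}{y\in O^i_j}$.
For $x=(x_1,\dotsc,x_k)\in X$, let
\[
a(x):=(a_1(x_1),\dotsc,a_k(x_k))\in C.
\]
Call a set $a\sub\N$ \emph{$i$-admissible} if $a_i(y)\sub a$ for some point $y\in X_i$.
We make two observations.
\begin{enumerate}
\item[(A)] If $a$ is not $i$-admissible, then the family $\sset{O^i_j}{j\notin a}$ covers $X_i$.
\item[(B)] If $a^i$ is $i$-admissible for each $i\le k$, then $J_n\cap a^1\cap\dotsb\cap a^k\neq\emptyset$ for all $n$.
\end{enumerate}
The first restates the definition.
For the second, take points $y_i$ with $a_i(y_i)\sub a^i$, and an index $j\in J_n$ with $(y_1,\dotsc,y_k)\in O_j$.

Fix a sequence $q\in C^\N$, and write $q_l=(q^1_l,\dotsc,q^k_l)$.
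Let $L^i_n$ be the set of numbers $l\le n$ such that $q^i_l$ is not $i$-admissible.
Let $\cV^i_n$ consist of all sets
\begin{equation}\label{eq:V}
\bigcap_{l\in L^i_n}O^i_{j_l},\quad\text{where }j_l\notin q^i_l\text{ for all }l\in L^i_n,
\end{equation}
the empty intersection being $X_i$.
By (A), these families form a system $\sigma(q)$.
Choose $h_q\in\roth$ so that, for each $n$:
\begin{enumerate}
\item[(a)] each of the finitely many sets that make up the sides of $R^{\sigma(q)}_n$ has a representation~\eqref{eq:V} with all indices $j_l$ at most $h_q(n)$;
\item[(b)] if $l\le n$ and $q^i_l$ is $i$-admissible for all $i$, then the set $J_n\cap q^1_l\cap\dotsb\cap q^k_l$ has an element not exceeding $h_q(n)$.
\end{enumerate}
Requirement (b) can be met by (B).

Assume that $x\in R^{\sigma(q)}_n$ and that $a(x)\equiv_{h_q(n)}q_l$ for some $l\le n$.
We claim that
\begin{equation}\label{eq:box}
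x\in O_j\quad\text{for some }j\in J_n\cap[1,h_q(n)].
\end{equation}
If some $q^i_l$ were not $i$-admissible, then (a) would give a number $j_l\le h_q(n)$ in $a_i(x_i)\sm q^i_l$, contrary to the agreement of $a(x)$ and $q_l$.
Hence (b) provides a number $j\in J_n\cap[1,h_q(n)]$ belonging to all sets $q^i_l$.
It then belongs to all sets $a_i(x_i)$, which proves~\eqref{eq:box}.

Apply Theorem~\ref{thm:cover} to the functions $h_q$ and the families $\cG_{\sigma(q)}$, and obtain a set $\cP$.
As $\fb>\aleph_1$, there is $b\in\roth$ with $h_q\les b$ for all $(q,B)\in\cP$.
Form $\cF_n$ by choosing, for each $j\in J_n\cap[1,b(n)]$, a member of $\cU_n$ containing $O_j$.
Given $x\in X$, take $(q,B)\in\cP$ with $a(x)\in K(q,h_q,B)$.
By the claim, the system $\sigma(q)$ and the set $B$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(1) Assume that the factors are jointly Menger, and let $\cU_1,\cU_2,\dotsc$ be open covers of $X$.
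Assign to each system $\sigma$ a sequence of rectangles that is a robust cover, and let $\cG_\sigma$ be its family of negligible sets.
Take finite sets $\cF_n$ from Lemma~\ref{lem:rect}.
For a point $x$, and the corresponding $\sigma$ and $B$, we have $x\in R^\sigma_n$ for infinitely many $n\notin B$.
Thus, $x\in\bigcup\cF_n$ for some $n$.

Conversely, assume that $X$ is Menger, and fix a system.
For each $n$, the products of members of $\cV^1_n,\dotsc,\cV^k_n$ cover $X$.
Hence there is a sequence of rectangles such that each point belongs to infinitely many sets $R_n$.
We show that this cover is robust.
Fix $d\in\roth$.
For each point $x$, the set
\[
A(x):=\sset{j}{x\in R_n\text{ for some }n\in[d(j),d(j+1))}
\]
is infinite.
For each $m$, the open sets $W_{m,l}:=\sset{x}{|A(x)\cap[1,l]|\ge2m}$ increase with $l$ and cover $X$.
Choose $c\in\roth$ such that each point belongs to $W_{m,c(m)}$ for infinitely many $m$, and let $J:=\sset{c(m)+1}{m\in\N}$.
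The set $J$ has fewer than $m$ elements in $[1,c(m)]$, so $|A(x)\sm J|\ge m$ whenever $x\in W_{m,c(m)}$.
Therefore all sets $A(x)\sm J$ are infinite, and $d[J]$ is negligible.

(2) Since $U$ is a filter, each system $\sigma$ has a sequence of rectangles with $\sset{n}{x\in R^\sigma_n}\in U$ for all $x\in X$.
Apply Lemma~\ref{lem:rect} with $\cG_\sigma:=\roth\sm U$.
For each point $x$, the set $\sset{n}{x\in\bigcup\cF_n}$ almost contains a set of the form $\sset{n}{x\in R^\sigma_n}\sm B$ with $B\notin U$.
So it belongs to $U$.
\end{proof}

\subsection{Finite powers of Scheepers sets}

Say that a space is \emph{$m$-Scheepers} if it satisfies the definition of the Scheepers property for subsets with at most $m$ points.

\begin{thm}\label{thm:powers}
The following hold in the Laver model.
\begin{enumerate}
\item If a space $X$ is $2k$-Scheepers and $X^k$ is Lindel\"of, then $X^k$ is Menger.
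\item For every separable metrizable space $X$, and in particular for every set of reals, the following assertions are equivalent:
\begin{enumerate}
\item $X$ is Scheepers;
\item all finite powers of $X$ are Menger;
\item $X$ is $U$-Menger for some ultrafilter $U$.
\end{enumerate}
\end{enumerate}
\end{thm}

The ultrafilter is supplied by the following lemma.

\begin{lem}\label{lem:U}
Assume that $\fb=\fc$.
If all finite powers of a second countable space $X$ are Menger, then $X$ is $U$-Menger for some ultrafilter $U$.
\end{lem}

\begin{proof}
Fix a countable base of $X$, and list all sequences of covers by basic open sets as $(\cU^\alpha_n)_{n\in\N}$, for $\alpha<\fc$.
We choose, by recursion, finite sets $\cF^\alpha_n\sub\cU^\alpha_n$ such that any finitely many of the sets
\[
A_\alpha(x):=\sset{n}{x\in\textstyle\bigcup\cF^\alpha_n}\qquad(\alpha<\fc,\ x\in X)
\]
have an infinite intersection.
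Every ultrafilter containing these sets is then as required.

At stage $\alpha$, write $\cU^\alpha_n=\{O_{n,1},O_{n,2},\dotsc\}$.
Fix a finite set $s\sub\alpha$ and a natural number $k$.
For $x=(x_1,\dotsc,x_k)\in X^k$, the set $A_s(x):=\bigcap_{\beta\in s,\,i\le k}A_\beta(x_i)$ is infinite; here $A_\emptyset(x):=\N$.
Let $W_{m,l}$ be the set of points $x\in X^k$ for which there is $n\in A_s(x)\cap[m,l]$ with
\[
\{x_1,\dotsc,x_k\}\sub O_{n,1}\cup\dotsb\cup O_{n,l}.
\]
For each $m$, these sets are open, increase with $l$, and cover $X^k$.
Choose $c_{s,k}\in\roth$ such that each point of $X^k$ belongs to $W_{m,c_{s,k}(m)}$ for infinitely many $m$.
Since $c_{s,k}$ is increasing, for each $x\in X^k$ there are infinitely many $n\in A_s(x)$ with
\[
\{x_1,\dotsc,x_k\}\sub O_{n,1}\cup\dotsb\cup O_{n,c_{s,k}(n)}.
\]
There are fewer than $\fb$ pairs $(s,k)$.
Let $c$ be a $\les$-bound of the functions $c_{s,k}$, and put $\cF^\alpha_n:=\{O_{n,1},\dotsc,O_{n,c(n)}\}$.
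This preserves the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
(1) By Theorem~\ref{thm:criterion}(1), it suffices to show that $k$ copies of $X$ are jointly Menger.
Given a system, apply the $2k$-Scheepers property to common refinements of the covers $\cV^1_n,\dotsc,\cV^k_n$.
We obtain a sequence of rectangles such that any two points of $X^k$ belong together to infinitely many sets $R_n$.

Fix $d\in\roth$, and let $B_0$ and $B_1$ be the sets $d[J]$ for $J$ the even and the odd numbers, respectively.
Suppose that neither is negligible.
Then there are points $x,y\in X^k$ such that $\sset{n}{x\in R_n}$ is almost contained in $B_0$, and $\sset{n}{y\in R_n}$ is almost contained in $B_1$.
As $B_0\cap B_1=\emptyset$, this contradicts the choice of the rectangles.
So the cover is robust.

(2) Part (1) shows that (a) implies (b), and Lemma~\ref{lem:U} shows that (b) implies (c).
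Finally, (c) implies (a), since finitely many members of an ultrafilter have a common element.
\end{proof}

Szewczak, Tsaban and Zdomskyy obtained Scheepers sets with a non-Scheepers product by making the factors Menger with respect to incompatible ultrafilters~\cite[Theorem~2.5]{STZ}.
In the Laver model, there is no other obstruction.
We denote the topological sum of spaces $X$ and $Y$ by $X\sqcup Y$.

\begin{cor}\label{cor:pairs}
In the Laver model, the following assertions are equivalent for nonempty sets of reals $X$ and $Y$:
\begin{enumerate}
\item $X\times Y$ is Scheepers;
\item $X\sqcup Y$ is Scheepers;
\item there is an ultrafilter $U$ such that both $X$ and $Y$ are $U$-Menger.
\end{enumerate}
\end{cor}

\begin{proof}
The sum $X\sqcup Y$ is $U$-Menger if and only if both summands are.
By Theorem~\ref{thm:criterion}(2), and the preservation of the property by continuous images, the same is true of $X\times Y$.
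Now use Theorem~\ref{thm:powers}(2).
\end{proof}

\begin{rem}
A Hurewicz space and a Menger space are jointly Menger: apply the converse direction of Theorem~\ref{thm:criterion}(1), with $k=1$, to the Menger factor.
We thus recover the theorem of Repov\v{s} and Zdomskyy that, in the Laver model, Hurewicz sets of reals are productively Menger~\cite[Theorem~1.1]{RZinter}.
By the results above, multiplication by a Hurewicz set of reals also preserves, in that model, the Scheepers property and each $U$-Menger property of sets of reals.
In contrast, it is consistent with the Continuum Hypothesis that even a productively Hurewicz set fails to be productively $U$-Menger~\cite[Theorem~4.7]{KSZ}.
\end{rem}

\subsection{Separation from a Q-point}

An ultrafilter is a \emph{Q-point} if, for each partition of $\N$ into finite intervals, it contains a set meeting every interval in at most one point.
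Q-points exist if $\cov(\mathcal M)=\fd$~\cite{Canjar}.
Thus, the hypothesis of the next theorem follows from $\fd=\aleph_1$, and also from Martin's Axiom.

\begin{thm}\label{thm:Q}
Assume that $\fb=\fd$ and that there is a Q-point.
There is a Scheepers set of reals $X$ such that:
\begin{enumerate}
\item the square $X^2$ is not Menger;
\item there is no ultrafilter $U$ such that $X$ is $U$-Menger.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be a Q-point.
Since $\fb=\fd$, there are functions $d_\alpha\in\roth$, for $\alpha<\fb$, such that each $g\in\roth$ satisfies $g\les d_\alpha$ for all large enough $\alpha$.
For each $\alpha$, there is a set $z_\alpha\in Q$ with
\begin{equation}\label{eq:sparse}
d_\alpha(z_\alpha(m))<z_\alpha(m+1)\quad\text{for all }m.
\end{equation}
Indeed, partition $\N$ into intervals $[i_j,i_{j+1})$ with $d_\alpha(i_j)<i_{j+1}$.
Take a member of $Q$ that meets each interval at most once, and meets only even-numbered or only odd-numbered intervals.

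Let $Z:=\sset{z_\alpha}{\alpha<\fb}$.
For $\varepsilon\in\{0,1\}$, let
\[
X_\varepsilon:=Z\cup\sset{t\in\Fin}{|t|\equiv\varepsilon\pmod 2}\sub\PN,
\]
and put $X:=X_0\sqcup X_1$.

\emph{The set $X$ is Scheepers.}
A sequence of open covers of $X$ is induced by covers $\cU^\varepsilon_n$ of the sets $X_\varepsilon$ by open subsets of $\PN$.
For $t\sub[1,m]$, let $[t;m]:=\sset{x\in\PN}{x\cap[1,m]=t}$.
Choose $g\in\roth$, with $g(m)>m$ for all $m$, such that whenever $n\le m$ and a set $t\sub[1,m]$ has size of parity $\varepsilon$, the set $[t;g(m)]$ is contained in a member of $\cU^\varepsilon_n$.
Let $\cF^\varepsilon_n\sub\cU^\varepsilon_n$ be a finite set containing such a member for each $m\in[n,g(n+1)]$ and each such set $t$.

Take $\alpha$ such that $g\les d_\beta$ for all $\beta\ge\alpha$.
The set $\Fin\cup\sset{z_\beta}{\beta<\alpha}$ has cardinality less than $\fb$.
We may therefore enlarge the finite sets $\cF^\varepsilon_n$ so that each of its points that lies in $X_\varepsilon$ belongs to $\bigcup\cF^\varepsilon_n$ for almost all $n$.

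For $j>g(1)$, let $n(j)$ be the greatest number $n$ with $g(n)<j$.
Fix $z=z_\beta$ with $\beta\ge\alpha$.
Let $j^-<j<j^+$ be consecutive elements of $z$, and put $n:=n(j)$.
If $j$ is large enough, then $g(j^-)<j$ and $g(j)<j^+$, by~\eqref{eq:sparse}.
Hence $j^-\le n<j\le g(n+1)$.
For $t:=z\cap[1,j)$, we obtain
\[
t\sub[1,n],\qquad z\in[t;g(n)],\qquad z\in[t\cup\{j\};g(j)].
\]
The sizes of $t$ and $t\cup\{j\}$ have different parities.
It follows that $z$ belongs to both $\bigcup\cF^0_{n(j)}$ and $\bigcup\cF^1_{n(j)}$, for almost all $j\in z$.
Finitely many sets $z_\beta$ have infinitely many common elements $j$, since they belong to $Q$, and $n(j)$ tends to infinity.
So every finite subset of $X$ is covered at a single stage.

(1) The diagonal of $X_0\times X_1$ is a closed subspace of $X^2$, homeomorphic to $X_0\cap X_1=Z$.
By~\eqref{eq:sparse}, the continuous map $z\mapsto z\sm\{\min z\}$ sends $Z$ onto a dominating set.
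Hence neither $Z$ nor $X^2$ is Menger.

(2) Suppose that $X$ is $U$-Menger.
Fix $h\in\roth$.
For each $n$, the open sets
\[
\sset{x\in X_\varepsilon}{x\cap(h(n),m]\neq\emptyset\ \text{ or }\ |x\cap[1,h(n)]|\equiv\varepsilon\pmod 2}
\]
increase with $m$ and cover $X_\varepsilon$.
Apply the $U$-Menger property to these covers, and consider both copies in $X$ of a point $z\in Z$.
For each $n$, the parity condition fails for one of the copies.
We obtain a function $h'\in\roth$ such that
\[
\sset{n}{z\cap(h(n),h'(n)]\neq\emptyset}\in U\quad\text{for all }z\in Z.
\]
Use this for the identity function, obtaining $h_1$, and then for $h_1$, obtaining $h_2$.
Every $z\in Z$ has at least two elements in $(n,h_2(n)]$ for infinitely many $n$.
For $z=z_\alpha$ with $h_2\les d_\alpha$, this contradicts~\eqref{eq:sparse}.
\end{proof}

\begin{cor}
Each of the following statements is independent of $\mathrm{ZFC}+\fb=\fc=\aleph_2$:
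\begin{enumerate}
\item every Scheepers set of reals has a Menger square;
\item every Scheepers set of reals is $U$-Menger for some ultrafilter $U$.
\end{enumerate}
\end{cor}

\begin{proof}
Both hold in the Laver model, by Theorem~\ref{thm:powers}.
Both fail under Martin's Axiom with $\fc=\aleph_2$, by Theorem~\ref{thm:Q}.
\end{proof}

\section{Applications to function spaces and Fr\'echet--Urysohn spaces}

For a Tychonoff space $X$, let $\Cp(X)$ denote its continuous real-valued functions, topologized by pointwise convergence.
A space has \emph{countable fan tightness} if, whenever a point is in the closure of each of the sets $A_1,A_2,\dotsc$, it is in the closure of $\bigcup_nF_n$ for some finite sets $F_n\sub A_n$.
A space is \emph{M-separable} if from any dense sets $D_1,D_2,\dotsc$ one can select finite subsets with a dense union.

The space $\Cp(X)$ has countable tightness if and only if all finite powers of $X$ are Lindel\"of, and countable fan tightness if and only if they are all Menger~\cite{Arh}.
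For sets of reals $X$, the latter is also equivalent to the M-separability of $\Cp(X)$~\cite[Theorem~35]{Sch}.
Since $\Cp(X)\times\Cp(Y)$ is homeomorphic to $\Cp(X\sqcup Y)$, Theorem~\ref{thm:powers} has the following consequences.

\begin{cor}
The following hold in the Laver model.
\begin{enumerate}
\item For a Tychonoff space $X$, the space $\Cp(X)$ has countable fan tightness if and only if it has countable tightness and $X$ is Scheepers.
\item For a set of reals $X$, the space $\Cp(X)$ is M-separable if and only if $X$ is Scheepers.
\item For sets of reals $X$ and $Y$, the space $\Cp(X)\times\Cp(Y)$ is M-separable if and only if $X$ and $Y$ are $U$-Menger for a common ultrafilter $U$.\qed
\end{enumerate}
\end{cor}

Theorem~\ref{thm:cover} can also be applied to the open subsets of a countable space.
A space is \emph{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence from that set.
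It is \emph{mH-separable}, or wH-separable~\cite{GS}, if for each decreasing sequence of dense sets $D_n$ there are finite sets $F_n\sub D_n$ such that every nonempty open set meets almost all of them.
This implies M-separability: replace arbitrary dense sets $D_n$ by $\bigcup_{m\ge n}D_m$.

Barman and Dow proved that products of two countable Fr\'echet--Urysohn spaces need not be M-separable under the Continuum Hypothesis~\cite{BD1}, and that they are M-separable under the Proper Forcing Axiom~\cite{BD2}.
Martin's Axiom with $\fc>\aleph_1$ does not suffice for the latter conclusion~\cite{BMZ}.
The case of the Laver model was left open in \cite[Question~1.2(2)]{RZH}.
The use of convergent sequences in the next proof comes from the arguments for a single factor~\cite{BD1,GS}.

\begin{thm}\label{thm:FU}
In the Laver model, every finite product of countable Hausdorff Fr\'echet--Urysohn spaces is mH-separable, and hence M-separable.
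\end{thm}

\begin{proof}
Let $X=X_1\times\dotsb\times X_k$ be such a product, where the underlying set of each $X_i$ is a subset of $\N$.
Let $D_1\supseteq D_2\supseteq\dotsb$ be dense in $X$, and fix a point $x=(x_1,\dotsc,x_k)$.
As $X$ is countable, it suffices to find finite sets $F_n\sub D_n$ such that every neighborhood of $x$ meets almost all of them.

If $x_i$ is isolated, let $x^n_i:=x_i$ for all $n$.
Otherwise, choose points $x^n_i\neq x_i$ converging to $x_i$.
For each $n$, take an ultrafilter $\cW_n$ on $X$, possibly principal, that contains $D_n$ and converges to $(x^n_1,\dotsc,x^n_k)$.
Let $\cW^i_n$ be its $i$-th projection, viewed as a possibly principal ultrafilter on $\N$.

Fix a sequence $q\in C^\N$.
The set
\[
E^i_n:=X_i\sm\bigcup\sset{q^i_l}{l\le n,\ q^i_l\notin\cW^i_n}
\]
belongs to $\cW^i_n$, and so has $x^n_i$ in its closure.
We claim that there are an infinite set $A_q\sub\N$ and points $e^i_n\in E^i_n$, for $n\in A_q$ and $i\le k$, such that $e^i_n$ converges to $x_i$ along $A_q$ for each $i$.

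We treat the coordinates in turn, each time shrinking an infinite set $A$ of indices.
If $x_i$ is isolated, then $x_i\in E^i_n$, and we take $e^i_n:=x_i$.
Otherwise, since $X_i$ is Hausdorff, there are sets $S_n\sub E^i_n$ with $x^n_i\in\overline{S_n}$ and $x_i\notin\overline{S_n}$.
The point $x_i$ is in the closure of $\bigcup_{n\in A}S_n$, so some sequence from this union converges to it.
Each set $S_n$ contains only finitely many terms of the sequence.
Hence infinitely many terms can be assigned to distinct indices $n\in A$, with the term assigned to $n$ lying in $S_n$.
This proves the claim.

Choose $h_q\in\roth$ such that $e^i_n\le h_q(n)$ for all $n\in A_q$ and $i\le k$, and such that
\[
D_n\cap(q^1_l\times\dotsb\times q^k_l)\cap[1,h_q(n)]^k\neq\emptyset
\]
whenever $l\le n$ and $q^i_l\in\cW^i_n$ for all $i$.
The latter is possible, because the set $D_n\cap(q^1_l\times\dotsb\times q^k_l)$ then belongs to $\cW_n$.
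The family $\cG_q:=\sset{B\in\roth}{A_q\sm B\text{ is infinite}}$ is groupwise dense.
Let $\cP$ be given by Theorem~\ref{thm:cover}.
For $(q,B)\in\cP$, let $\nu_{q,B}(m)$ be the least element of $A_q\sm B$ that is at least $m$.
Take a $\les$-bound $b$ of the functions $h_q\circ\nu_{q,B}$, and put $F_m:=D_m\cap[1,b(m)]^k$.

Let $O=O_1\times\dotsb\times O_k$ be an open box containing $x$.
There is $(q,B)\in\cP$ with $(O_1,\dotsc,O_k)\in K(q,h_q,B)$.
For all large enough $n\in A_q\sm B$, we have $e^i_n\in O_i$ for all $i$, and $(O_1,\dotsc,O_k)\equiv_{h_q(n)}q_l$ for some $l\le n$.
Then $e^i_n\in q^i_l\cap E^i_n$, and so $q^i_l\in\cW^i_n$, for all $i$.
By the choice of $h_q$, the box $O$ meets $D_n\cap[1,h_q(n)]^k$.
Taking $n=\nu_{q,B}(m)$, and using that $D_n\sub D_m$, we see that $O$ meets $F_m$ for almost all $m$.
\end{proof}

\section{Comments and open problems}

The Laver model entered our proofs only through Theorem~\ref{thm:cover} and the relations $\aleph_1<\fb=\fc$.
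By Theorem~\ref{thm:Q}, a model of $\fb=\fd$ in which Scheepers sets have Menger squares cannot contain Q-points.

\begin{prob}
Is it consistent with $\fb=\fd>\aleph_2$ that every Scheepers set of reals has a Menger square?
\end{prob}

A space with a Menger $k$-th power is $k$-Scheepers.
Theorem~\ref{thm:powers}(1) gives a converse with $2k$ in place of $k$.

\begin{prob}
In the Laver model, what is the least number $m$ such that every $m$-Scheepers set of reals has a Menger $k$-th power?
\end{prob}

\subsection{Squares of Menger groups}

By Theorem~\ref{thm:powers}, in the Laver model, a metrizable Menger group with a non-Menger square cannot be Scheepers.
Such groups do exist there.
The construction below is a three-color version of the one in \cite[Lemma~2.2]{STZ}.
For the weaker notion of Menger-boundedness, an analogous example is due to Machura, Shelah and Tsaban~\cite{MST}.

We regard $\PN$ as a topological group under the symmetric difference $\oplus$, and write $x\comp:=\N\sm x$.
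Recall that, for fewer than $\fr$ infinite subsets of $\N$, there is a set that splits each of them into two infinite parts.

\begin{thm}\label{thm:group}
Assume that $\fd\le\fr$ and that $\fd$ is regular.
There is a Menger subgroup of $\PN$ whose square is not Menger.
\end{thm}

\begin{proof}
A \emph{$d$-interval} is an interval of the form $[d(j),d(j+1))$.
Call a family of nonempty finite intervals \emph{unbounded} if their left endpoints are unbounded.
We use two standard forms of the description of $\fd$ by interval partitions~\cite[Theorem~2.10]{Blass}.
First, there is a dominating set $\sset{d_\gamma}{\gamma<\fd}$ such that, for each unbounded family, there is $\gamma$ for which almost all $d_\gamma$-intervals contain a member of the family.
Second, given fewer than $\fd$ unbounded families, there is $b\in\roth$ such that, for each of the families, infinitely many $b$-intervals contain one of its members.

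For $w\sub\N$, let $N_\gamma(w):=\sset{j}{w\cap[d_\gamma(j),d_\gamma(j+1))=\emptyset}$.
We construct coinfinite sets $x_\beta,y_\beta$, for $\beta<\fd$, such that, with $W_\beta:=\{x_\beta,y_\beta,x_\beta\oplus y_\beta\}$:
\begin{enumerate}
\item[(i)] $d_\beta\les\max\{x_\beta\comp,y_\beta\comp\}$, where the maximum of functions is taken pointwise;
\item[(ii)] if $\gamma\le\beta_1<\dotsb<\beta_m$ and $w_i\in W_{\beta_i}$, then $N_\gamma(w_1)\cap\dotsb\cap N_\gamma(w_m)$ is infinite.
\end{enumerate}

At stage $\beta$, consider all pairs $(\gamma,A)$, where $\gamma\le\beta$ and $A$ is either $\N$ or an intersection as in (ii) with $\beta_m<\beta$.
There are fewer than $\fd$ such pairs.
To each pair associate the unbounded family of intervals $[n,d_\gamma(j+1))$, where $j\in A$ and $d_\beta(n)<d_\gamma(j)$.
Choose $b$ as above for these families, and let
\[
C_m:=(d_\beta(b(m)),b(m+1)).
\]
The intervals $C_m$, some of which may be empty, are pairwise disjoint.
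For each pair $(\gamma,A)$, there are infinitely many $m$ such that $C_m$ contains a $d_\gamma$-interval with index in $A$.
Let $I_{\gamma,A}$ be the set of these numbers $m$.
Using $\fd\le\fr$ twice, partition $\N$ into sets $r_0,r_1,r_2$, each having an infinite intersection with every set $I_{\gamma,A}$.
Define $x_\beta$ and $y_\beta$ by
\[
x_\beta\comp:=\bigcup_{m\in r_0}C_m,\qquad y_\beta\comp:=\bigcup_{m\in r_1}C_m.
\]
The sets $x_\beta$, $y_\beta$ and $x_\beta\oplus y_\beta$ are disjoint from $C_m$ for $m$ in $r_0$, $r_1$ and $r_2$, respectively.
This preserves (ii).
For (i), let $n\in[b(m),b(m+1))$.
One of the sets $x_\beta\comp,y_\beta\comp$ is disjoint from $C_m$.
It has fewer than $n$ elements below $b(m)$, and its other elements exceed $d_\beta(b(m+1))$.
So its $n$-th element exceeds $d_\beta(n)$.

Let $G$ be the group generated by $\Fin$ and all sets $x_\beta,y_\beta$.
Each element of $G$ has the form $t\oplus w_1\oplus\dotsb\oplus w_m$, where $t\in\Fin$, $m\ge0$, $\beta_1<\dotsb<\beta_m$ and $w_i\in W_{\beta_i}$.
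By (ii) with $\gamma=0$, every element of $G$ is coinfinite.
Thus, $(x,y)\mapsto\max\{x\comp,y\comp\}$ maps $G^2$ continuously into $\roth$.
By (i), the image is dominating, so $G^2$ is not Menger.

To see that $G$ is Menger, let $\{O_{n,1},O_{n,2},\dotsc\}$, for $n\in\N$, be covers of $G$ by open subsets of $\PN$.
For $g\in G$, the finitely many points $g\oplus t$ with $t\sub[1,n)$ belong to $G$.
Hence there is $f_g\in\roth$ such that, for all $n$ and all $w\sub\N$,
\begin{equation}\label{eq:group}
w\cap[n,f_g(n)]=\emptyset\ \Longrightarrow\ g\oplus w\in O_{n,1}\cup\dotsb\cup O_{n,f_g(n)}.
\end{equation}
For $\alpha<\fd$, let $G_\alpha$ be the group generated by $\Fin$ and the sets $x_\beta,y_\beta$ with $\beta<\alpha$.
Since $|G_\alpha|<\fd$, there is $b_\alpha\in\roth$ such that, for each $g\in G_\alpha$, the intervals $[n,f_g(n)]$ with $f_g(n)\le b_\alpha(n)$ form an unbounded family.
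Choose $\gamma(g)$ such that almost all $d_{\gamma(g)}$-intervals contain a member of this family.
By regularity, there is an ordinal $\alpha'$, with $\alpha<\alpha'<\fd$, above all the ordinals $\gamma(g)$.
Let $g\in G_\alpha$, and let $w$ be a possibly empty sum of elements of distinct sets $W_\beta$ with $\beta\ge\alpha'$.
By (ii), $w$ is disjoint from infinitely many $d_{\gamma(g)}$-intervals.
By~\eqref{eq:group}, we have $g\oplus w\in O_{n,1}\cup\dotsb\cup O_{n,b_\alpha(n)}$ for infinitely many $n$.

Let $\alpha_1:=0$ and $\alpha_{i+1}:=\alpha_i'$, and let $b$ be a $\les$-bound of the functions $b_{\alpha_i}$.
Given an element of $G$, there is $i$ such that its representation uses no index from $[\alpha_i,\alpha_{i+1})$.
The element then has the form $g\oplus w$ considered above, for $\alpha=\alpha_i$.
Thus, the sets $O_{n,j}$ with $j\le b(n)$ cover $G$.
\end{proof}

In the Miller model, every metrizable Menger group has a Menger square~\cite{ZMiller}.
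The existence of a metrizable Menger group with a non-Menger square is therefore independent of ZFC.

\begin{thebibliography}{99}

\bibitem{Arh} A. Arhangel'ski\u{\i}, \emph{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{BMZ} S. Bardyla, F. Maesano, L. Zdomskyy, \emph{Selective separability properties of Fr\'echet--Urysohn spaces and their products}, Fund. Math. \textbf{263} (2023), 271--299.

\bibitem{BD1} D. Barman, A. Dow, \emph{Selective separability and $SS^+$}, Topology Proc. \textbf{37} (2011), 181--204.

\bibitem{BD2} D. Barman, A. Dow, \emph{Proper forcing axiom and selective separability}, Topology Appl. \textbf{159} (2012), 806--813.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} A. Blass, S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

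\bibitem{Canjar} R. Canjar, \emph{On the generic existence of special ultrafilters}, Proc. Amer. Math. Soc. \textbf{110} (1990), 233--241.

\bibitem{GS} G. Gruenhage, M. Sakai, \emph{Selective separability and its variations}, Topology Appl. \textbf{158} (2011), 1352--1359.

\bibitem{coc2} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{KSZ} M. K{\l}ad\'z-Duda, P. Szewczak, L. Zdomskyy, \emph{Productively Scheepers spaces and their relatives}, arXiv:2602.16046.

\bibitem{Laver} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. \textbf{137} (1976), 151--169.

\bibitem{MST} M. Machura, S. Shelah, B. Tsaban, \emph{Squares of Menger-bounded groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1751--1764.

\bibitem{MillerQ} A. Miller, \emph{There are no Q-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.

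\bibitem{MT} A. Miller, B. Tsaban, \emph{Point-cofinite covers in the Laver model}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321.

\bibitem{RZHur} D. Repov\v{s}, L. Zdomskyy, \emph{Products of Hurewicz spaces in the Laver model}, Bull. Symb. Log. \textbf{23} (2017), 324--333.

\bibitem{RZH} D. Repov\v{s}, L. Zdomskyy, \emph{Products of $H$-separable spaces in the Laver model}, Topology Appl. \textbf{239} (2018), 115--119.

\bibitem{RZinter} D. Repov\v{s}, L. Zdomskyy, \emph{On the interplay between productively Menger and productively Hurewicz spaces in models of $\fb=\fd$}, arXiv:2503.17969.

\bibitem{Sch} M. Scheepers, \emph{Combinatorics of open covers VI: Selectors for sequences of dense sets}, Quaest. Math. \textbf{22} (1999), 109--130.

\bibitem{cbc} M. Scheepers, B. Tsaban, \emph{The combinatorics of Borel covers}, Topology Appl. \textbf{121} (2002), 357--382.

\bibitem{ST} P. Szewczak, B. Tsaban, \emph{Products of Menger spaces: A combinatorial approach}, Ann. Pure Appl. Logic \textbf{168} (2017), 1--18.

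\bibitem{STZ} P. Szewczak, B. Tsaban, L. Zdomskyy, \emph{Finite powers and products of Menger sets}, arXiv:1903.03170.

\bibitem{ZMiller} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Adv. Math. \textbf{335} (2018), 170--179.

\bibitem{Zsurvey} L. Zdomskyy, \emph{Selection principles in the Laver, Miller, and Sacks models}, arXiv:1911.04480.

\end{thebibliography}

\end{document}
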